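\documentclass[twocolumn,prl,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}
\def\r{\bm{R}}
\def\h{\mathcal{H}}
\def\T{\mathcal{T}}
\def\supp{\operatorname{supp}}
\newcommand{\av}[1]{\langle #1\rangle_I}

\begin{document}
\title{Adiabatic Geometric Phase for Chaotic Quantum States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The adiabatic geometric phase of Wu, Liu, and Niu, which requires action-angle variables, is extended to uniformly hyperbolic motion in nonlinear quantum systems. The phase is defined from the exact evolution and is proved to converge to the flux of a curvature. For integrable motion the known phase is recovered. For chaotic motion the curvature is the Robbins-Berry two-form, whose closedness has been an open question. We prove that it is not closed for generic deformations of every Anosov system. The phase of a chaotic state therefore depends on a surface in parameter space, and not only on its boundary. The divergence of the curvature is evaluated exactly in a cat-map model.
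\end{abstract}
\maketitle

Let a quantum system be carried slowly around a loop in the space of its parameters $\r$. An eigenstate then acquires Berry's phase \cite{berry}. Wu, Liu, and Niu \cite{wln} found the corresponding phase for non-eigenstates, in linear and nonlinear systems alike, by averaging over an invariant torus, and they related it to Hannay's angles \cite{hannay}. Their construction assumes integrability. A nonlinear system with three or more levels can be chaotic, and then there is no torus to average over.

Other work has identified a nonlinear correction for eigenstates \cite{liufu} and has given the classical phases a rigorous basis \cite{gkm,montgomery,weinstein}, most recently as expansion coefficients of the minimal action \cite{siburg}. These results rest on stationary states, Lagrangian submanifolds such as tori, or a symmetry group. For chaotic motion, Robbins and Berry formally obtained a two-form as the classical limit of Berry's curvature \cite{rb}, and again as a ``geometric magnetism'' accompanied by friction \cite{br}. This form is closed, and describes a holonomy, in the special case where the energy surfaces at different $\r$ are canonically equivalent \cite{robbins,jarzynski}. Jarzynski \cite{jarzynski} recorded two open questions: whether it is closed in general, and whether its flux has a dynamical meaning for a slowly driven system.

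In this Letter we define a geometric phase directly from the evolving wave functions, without angle variables. We prove that it has an adiabatic limit both on invariant tori and on uniformly hyperbolic energy surfaces. The limit is the phase of Ref.~\cite{wln} in the first case and the flux of the Robbins-Berry form in the second.

We then answer the question of closedness in the negative. The curvature has a smooth density of monopoles, given by a three-point correlation, and this density is generically nonzero for every uniformly hyperbolic system. Hence no line integral like those of Refs.~\cite{berry,wln} can represent the phase of chaotic states in general.

Our system has $N$ levels and obeys ($\hbar=1$)
\begin{equation}\label{eq:nls}
i\frac{d\psi}{dt}=\frac{\partial\h(\psi^*,\psi;\r)}{\partial\psi^*},\qquad \langle\psi|\psi\rangle=1,
\end{equation}
with $\h$ smooth and gauge invariant, and $\r$ in a ball. The ray $z$ of $\psi$ follows a classical Hamiltonian flow in the projective Hilbert space, whose Hamiltonian $h(z,\r)$ is the value of $\h$. We adopt the homogeneous form $\h=\langle\psi|\psi\rangle h$ \cite{weinberg}. This only adds a real multiple of $\psi$ to Eq.~(\ref{eq:nls}), which replaces the chemical potential by the energy. We count that change of phase as dynamical.

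Let $M$ be the projective space, or a symplectic submanifold of it that is invariant for all $\r$. Let $\mu$ be its Liouville measure, $\phi_t$ the flow at fixed $\r$, and $Xf=\{f,h\}$. We write $\partial_j=\partial/\partial R^j$ and sum over repeated indices. We suppose that an open region of $M$ is fibered, smoothly in $\r$, by compact connected invariant manifolds with labels $I$. Two cases are treated.

(T) {\it Tori.} $M$ is the whole projective space, and there are action-angle variables $(I,\theta)$ smooth in $\r$. The frequencies are rationally independent for almost every $I$ and almost every point $(s,\sigma)$ of the family of paths introduced below.

(H) {\it Hyperbolic shells.} The manifolds are regular energy surfaces, of dimension at least three, on which $\phi_t$ is Anosov. That is, their tangent spaces split into the flow direction and uniformly expanding and contracting bundles $E^u$ and $E^s$. The label $I$ is the enclosed volume, measured from a fixed reference shell. Such flows are ergodic; we do not assume mixing.

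Denote by $\av{\,\cdot\,}$ the invariant average on one manifold. In both cases $d\mu$ is a constant multiple of $dI$ times this average, the constant being one in case (H). Moreover,
\begin{equation}\label{eq:avg}
\av{\partial_jI}=0,\qquad \av{\partial_jh}=\partial_jE(I,\r),
\end{equation}
where $h=E(I,\r)$. In case (H) the first identity says that a shell of fixed $I$ sweeps out no net volume. We put $\delta_j=\partial_jh-\av{\partial_jh}$. Initial states are drawn from a smooth probability density $\rho(I)$ of compact support, which may be as narrow as desired.

A chaotic state does not return to itself, so it offers no natural phase relative to its initial value. We compare it instead with the states produced by neighboring paths. Let $\r(s,\sigma)$, $0\le s,\sigma\le1$, parameterize a surface $S$. It equals $\r_0$ on three sides of the square and traces the loop $\mathcal O=\partial S$ on the side $s=1$. We take it independent of $s$ near $s=0,1$ and of $\sigma$ near $\sigma=0,1$, and extend it in the same way beyond the square. For each $s$, the same initial state is evolved along $\r(s,t/T)$. The Pancharatnam phase \cite{panch} along the chain of final states is
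\begin{equation}\label{eq:total}
\beta=-i\int_0^1ds\,\langle\psi|\partial_s\psi\rangle\big|_{t=T}.
\end{equation}
If the final states happen to be $e^{i\alpha(s)}\psi(0)$, then $\beta=\alpha(1)-\alpha(0)$. Since $i\langle\psi|\dot\psi\rangle=h$, Eq.~(\ref{eq:nls}) gives
\[
\frac{d}{dt}\,i\langle\psi|\partial_s\psi\rangle
=\frac{dh}{ds}-2\,{\rm Re}\Big(\partial_s\psi^*\!\cdot\frac{\partial\h}{\partial\psi^*}\Big)
=\partial_jh\,\partial_sR^j .
\]
Thus $\beta=-\int ds\int dt\,\partial_jh\,\partial_sR^j$ exactly.

The dynamical part of $\beta$ is obtained by replacing $\partial_jh$ with $\partial_jE$ on the manifold currently occupied. For constant $I$ it is the difference of $-\int E\,dt$ between $s=1$ and $s=0$. The ensemble mean of the remainder is
\begin{equation}\label{eq:Gamma}
\Gamma_T=-T\int ds\,d\sigma\,d\mu\;\rho_T\,\chi\,\delta_j\,\partial_sR^j ,
\end{equation}
where $\rho_T(z,s,\sigma)$ is the exactly evolved density at time $\sigma T$. The smooth cutoff $\chi(I,\sigma)$ has compact support in $I$ and vanishes near $\sigma=1$. It equals one near $\supp\rho$ until the parameters have come to rest. It discards states that stray from the fibered region, and it averages the moment of readout over the final rest period. The limit will not depend on it.

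Let $\Gamma'_T$ be the same quantity for the transposed family $\r(\sigma,s)$, which sweeps $S$ in the other direction. We define the geometric phase as
\begin{equation}\label{eq:gamma}
\gamma(S)=\tfrac12\lim_{T\to\infty}\big(\Gamma_T-\Gamma'_T\big).
\end{equation}

To state the results we need solutions $\xi_j^\pm$ of $X\xi=\delta_j$ with zero average. On tori, both will be the smooth generator of the deformation of the tori. On shells they are the distributions \cite{br,jarzynski}
\begin{equation}\label{eq:xi}
\xi_j^\pm=\pm\lim_{\eta\downarrow0}\int_0^\infty dt\,e^{-\eta t}\,\delta_j\circ\phi_{\mp t},
\end{equation}
whose existence and products are justified below. Set
\begin{equation}\label{eq:Q}
Q_{jl}=-\int d\mu\,\xi_j^-\partial_l\rho,\qquad F_{jl}=\tfrac12(Q_{jl}-Q_{lj}).
\end{equation}
For any three parameters, write $\nabla\cdot F=\partial_1F_{23}+\partial_2F_{31}+\partial_3F_{12}$. We prove three statements.

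(A) {\it In cases (T) and (H), $Q$ is smooth, and for either direction of sweeping}
\begin{equation}\label{eq:limit}
\lim_{T\to\infty}\Gamma_T=\int ds\,d\sigma\,Q_{jl}\,\partial_sR^j\,\partial_\sigma R^l .
\end{equation}
{\it Consequently $\gamma(S)=\frac12\int_SF_{jl}\,dR^j\wedge dR^l$.}

(B) {\it In case (H), with $a_l=\partial_lI$,}
\begin{equation}\label{eq:div}
\nabla\cdot F=\frac12\int dI\,\rho'(I)\,\T,\quad
\T=\epsilon^{ijl}\av{\xi_i^+\{\xi_j^-,a_l\}} .
\end{equation}

(C) {\it Let $h$ be any Hamiltonian with hyperbolic shells, and deform it to $h+R^jf_j$, $j=1,2,3$. For an open dense set of smooth triples $(f_1,f_2,f_3)$, $\nabla\cdot F\ne0$ at $\r=0$. The same holds for the divergence $-\frac12\partial_I\T$ belonging to any single shell.}

We begin with a step common to both cases, the ergodic adiabatic theorem \cite{ergodic} in weak form. The density obeys
\begin{equation}\label{eq:liouville}
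(TX+\partial_\sigma)\rho_T=0,\qquad \rho_T=\rho\quad(\sigma\le0).
\end{equation}
It is bounded, so it has weak limit points $\rho_\infty$. These satisfy $X\rho_\infty=0$, and by ergodicity they depend only on $(I,s,\sigma)$ in the fibered region. From here on, an integral without variables is taken over $(z,s,\sigma)$. Since $s$ is conserved, a smooth cutoff outside $0\le s\le1$ is left implicit. For a test function $u(I,s,\sigma)$, Eq.~(\ref{eq:liouville}) gives
\begin{equation}\label{eq:test}
\int\rho_T\,(u_\sigma+u_I\cdot\partial_\sigma I)=0 .
\end{equation}
The second term drops out in the limit by Eq.~(\ref{eq:avg}). Hence $\rho_\infty$ is independent of $\sigma$ at fixed $I$, and $\rho_T\to\rho(I)$ weakly.

Consider first the tori. At fixed $(I,\theta)$ the velocity $\partial_jz$ is a Hamiltonian vector field. Its generator is single valued because the actions are held fixed \cite{gkm,montgomery}, and we let $\xi_j^\pm=\xi_j$ be this generator, normalized to zero average. Differentiating $h=E(I,\r)$ and $\rho(I)$ at fixed $(I,\theta)$ gives $X\xi_j=\delta_j$ and $\partial_l\rho=-\{\rho,\xi_l\}$. With the smooth function $\zeta=\chi\,\xi_j\,\partial_sR^j$ we obtain
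\begin{equation}\label{eq:parts}
\Gamma_T=-T\!\int\rho_TX\zeta=\int\rho_T\,\partial_\sigma\zeta\;\to\;-\!\int\zeta\,\partial_\sigma\rho ,
\end{equation}
which is Eq.~(\ref{eq:limit}). Furthermore,
\begin{align*}
Q_{jl}&=\int d\mu\,\rho\,\{\xi_l,\xi_j\}\\
&=i\int d\mu\,\rho\,\big(\langle\partial_j\psi|\partial_l\psi\rangle-\langle\partial_l\psi|\partial_j\psi\rangle\big),
\end{align*}
where $\psi=\psi(I,\theta;\r)$, because the symplectic form is $i\,d\psi\wedge d\psi^*$. So $Q=F$, and one sweep suffices. By Stokes' theorem,
\begin{equation}
\gamma(S)=\int d\mu\,\rho(I)\oint_{\mathcal O}dR^j\,\langle\psi|i\partial_j|\psi\rangle .
\end{equation}
This is the phase of Ref.~\cite{wln}, weighted by $\rho$. For a linear system it is the weighted sum of Berry's phases.

We turn to hyperbolic shells. Here $\partial_l\rho=\rho'a_l$ and $a_l=(\partial I/\partial E)\,\delta_l$, so that
\[
Q_{jl}=-\!\int\! dI\,\rho\,\frac{\partial}{\partial I}\Big[\frac{\partial I}{\partial E}\int_0^\infty\!\! dt\,\av{(\delta_j\circ\phi_t)\,\delta_l}\Big],
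\]
with the time integral taken as in Eq.~(\ref{eq:xi}). Up to sign conventions, the antisymmetric part is the Robbins-Berry form and the symmetric part is the friction of Ref.~\cite{br}. The subtraction in Eq.~(\ref{eq:gamma}) removes the friction.

The argument (\ref{eq:parts}) now meets a difficulty: $\zeta$ is a distribution, and weak convergence of $\rho_T$ is not enough. We overcome it by showing that $\rho_T$ stays smooth, uniformly in $T$, in the directions in which $\zeta$ is singular. (For a different approach to corrections to averaging in hyperbolic systems, see Ref.~\cite{dolgopyat}.) We use the standard calculus of wave front sets and pseudodifferential operators \cite{hormander}. Below, $\|\cdot\|$ is the $L^2$ norm and $H^m$ are the Sobolev spaces.

Let $W$ be the union of the shells over all parameter values, the parameters being either $\r$ or $(s,\sigma)$. The flow preserves $X$, $I$ and the parameters. The usual convergent sums along $E^u$ and $E^s$ therefore give a continuous invariant complement $E^c$ to $E^u\oplus E^s$ in $TW$. On $E^c$ the flow fixes $X$ and acts trivially modulo $X$, so vectors grow at most linearly. Let $E_+^*$, $E_-^*$ and $E_0^*$ be the annihilators of $E^c\oplus E^u$, $E^c\oplus E^s$ and $E^u\oplus E^s$. A covector splits as $k=k_++k_-+k_0$. Under the induced flow $\Phi_t$, $t>0$, the part $k_+$ expands exponentially, $k_-$ contracts exponentially, and $k_0$ grows at most linearly in either time direction.

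We quote two facts about volume-preserving Anosov flows on a compact connected manifold.

(i) For smooth $f$ of zero average, $(\eta+X)^{-1}f=\int_0^\infty e^{-\eta t}f\circ\phi_{-t}\,dt$ continues holomorphically to a disk $|\eta|<r$. There it is bounded in some $H^{-m_0}$ by $C\|f\|_{H^{m_0}}$ \cite{bl,fs}. The constants $r,m_0,C$ are locally uniform in a smooth family of flows \cite{bl,bonthonneau}. We call the value at $\eta=0$ $\xi^+[f]$, and set $\xi^+[1]=0$.

(ii) The wave front relation of the operator $\xi^+$, written as (output, input) pairs, is contained in the union of $\{(\Phi_tk,k):t\ge0\}$ and $E_+^*\times E_-^*$ \cite{dz}. Here covectors are restricted to the shell.

Reversing time gives the corresponding facts for $\xi^-[f]$, with the sign chosen as in Eq.~(\ref{eq:xi}).

We also need a cone estimate of the kind used in Ref.~\cite{frs}. Let $q\ge0$ be a smooth symbol, homogeneous of degree $m\ge1$, and let $A$ be an operator with principal symbol $q$ and microsupport $\supp q$. Let $g$ be a diffeomorphism with Jacobian close to one, acting on covectors by $\tilde g$. Suppose that, over a neighborhood of a compact set, $\tilde gk\in\supp q$ implies $q(k)>0$ and $q(\tilde gk)\le\kappa\,q(k)$. Then for smooth $f$ supported in that set,
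\begin{equation}\label{eq:cone}
\|A(f\circ g^{-1})\|\le2\kappa\|Af\|+C\|f\| .
\end{equation}
Indeed, the conjugate of $A$ by $g$ has principal symbol $q\circ\tilde g$ and is microsupported where $A$ is elliptic. It therefore equals $BA$ plus a smoothing operator, where $B$ has order zero and principal symbol at most $\kappa$. The bound $\|Bv\|\le\frac32\kappa\|v\|+C\|v\|_{H^{-m}}$ gives Eq.~(\ref{eq:cone}). The constant is uniform over a smooth compact family of such $g$.

The first consequence is that, for smooth $f$ with compact support in $W$ and zero shell averages,
\begin{equation}\label{eq:wf}
{\rm WF}(\xi^\pm[f])\subset E_\pm^*\quad\text{on }W .
\end{equation}
We prove this for $\xi^+$. Fix $\ell>0$. Take $0\le q\le|k|^m$, equal to $|k|^m$ on the cone $|k_+|\le\ell|k_-+k_0|$ and supported in $|k_+|<2\ell|k_-+k_0|$. For large $\tau$, if $\Phi_\tau k\in\supp q$, then $k$ lies in the inner cone and $|\Phi_\tau k|\le C(1+\tau)|k|$. Thus Eq.~(\ref{eq:cone}) holds for $\phi_\tau$ with $\kappa$ polynomial in $\tau$. Iterating it with $\tau$ large gives $\|A(f\circ\phi_{-t})\|\le C_\varepsilon e^{\varepsilon t}$ for every $\varepsilon>0$.

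Now put $\lambda=r/4$ and
\[
v_n=\int_0^\infty dt\,\frac{t^n}{n!}\,e^{-\lambda t}f\circ\phi_{-t}.
\]
Taylor expansion of the resolvent about $\eta=\lambda$ gives $\xi^+[f]=\sum_n\lambda^nv_n$. Cauchy's estimate and (i) give $\|v_n\|_{H^{-m_0}}\le C(2\lambda)^{-n}$. The choice $\varepsilon=\lambda/4$ gives $\|Av_n\|+\|v_n\|\le C(3\lambda/4)^{-n}$. By interpolation, $\lambda^nv_n=O\big((2/3)^{n/2}\big)$ in $H^{(m-m_0)/2}$, microlocally in the interior of the inner cone. Since $m$ and $\ell$ are arbitrary, the series converges in every Sobolev norm away from $E_+^*$. This proves Eq.~(\ref{eq:wf}), with bounds continuous in $f$.

Because $E_+^*\cap E_-^*=\{0\}$, any derivative of $\xi^+$ may be multiplied by any derivative of $\xi^-$, and the Leibniz rule holds. The wave front set of such a product lies in $E_+^*\oplus E_-^*$. Covectors that annihilate a shell lie in $E_0^*$. Hence $\xi^\pm$ and these products can be restricted to each shell, and their averages are smooth in $(I,\r)$. In particular, $Q$ and $\T$ are well defined and smooth.

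We can now prove (A) for shells. To keep all trajectories inside $W$, we temporarily replace $\partial_\sigma$ by $V=\chi_2(I)\partial_\sigma+[1-\chi_2(I)]V_0$. Here $V_0\sigma=1$ and $V_0s=V_0I=0$, and $\chi_2$ is a compactly supported cutoff that equals one on an open interval $J$ containing the $I$-support of $\chi$. Let $\tilde\rho\ge0$ solve Eq.~(\ref{eq:liouville}) with this replacement. We have $\av{VI}=0$. Also $\av{{\rm div}\,V}=0$, because $\int Vu=0$ for every test function $u(I,s,\sigma)$. The argument after Eq.~(\ref{eq:liouville}) thus shows that $\tilde\rho\to\rho$ weakly.

Let $g_t$ be the flow of $X+V/T$. Integrating along it gives, for $\sigma\le1$,
\begin{equation}\label{eq:duhamel}
\tilde\rho-\rho=D_T,\qquad D_T=-\frac1T\int_0^Tdt\,(\partial_\sigma\rho)\circ g_{-t}.
\end{equation}
This time take $0\le q\le|k|^m$ equal to $|k|^m$ on $|k_++k_0|\le|k_-|$ and supported in $|k_++k_0|<2|k_-|$. For a large fixed $\tau$, $\Phi_\tau k\in\supp q$ implies $|k_++k_0|\le|k_-|/2$ and $|k|\ge8|\Phi_\tau k|$. Since $g_\tau\to\phi_\tau$ smoothly, Eq.~(\ref{eq:cone}) holds for $g_\tau$ with $\kappa=1/4$ when $T$ is large. The functions $(\partial_\sigma\rho)\circ g_{-t}$, $0\le t\le T$, are uniformly bounded and supported in one compact set. Iteration therefore yields
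\begin{equation}\label{eq:uniform}
\|AD_T\|\le C\quad\text{uniformly in }T .
\end{equation}

Let $c$ be smooth, with zero shell averages and compact support in $\sigma<1$, and let $\zeta=\xi^-[c]$. Since $\tilde\rho$ is smooth,
\[
T\int c\,\tilde\rho=\int\zeta\,V\tilde\rho=\int\zeta\,\partial_\sigma\rho+\int(V^*\zeta)D_T ,
\]
where the star denotes the adjoint. By Eq.~(\ref{eq:wf}), $A$ is elliptic on the wave front set of $V^*\zeta$. For $m\ge m_0+1$ we can thus write $V^*\zeta=A^*w_1+w_2$, with $w_1,w_2\in L^2$ supported in $\sigma<1$. In that region $D_T\to0$ weakly, and by Eq.~(\ref{eq:uniform}) also $AD_T\to0$ weakly in $L^2$. We conclude that
\begin{equation}\label{eq:response}
T\int c\,\tilde\rho\;\to\;\int\xi^-[c]\,\partial_\sigma\rho .
\end{equation}

It remains to return from $\tilde\rho$ to $\rho_T$. Choose $\sigma_1<1$ beyond which $\chi=0$, and a cutoff $\chi_1(I)$ supported in $J$ and equal to one near the $I$-support of $\chi$. Take a test function $u$ supported in $\sigma<1$ and in $I\in J\setminus\supp\rho$. We require $-u_\sigma\ge0$ for $\sigma\ge0$, and $-u_\sigma\ge1$ for $I\in\supp\chi_1'$, $0\le\sigma\le\sigma_1$. Equation (\ref{eq:test}) holds for $\tilde\rho$ with this $u$. Apply Eq.~(\ref{eq:response}) to $c=u_I\partial_\sigma I$. The limit is zero, since $\xi^-[c]$ vanishes on the shells that carry $\rho$. As $\tilde\rho\ge0$, and $\tilde\rho=0$ on $\supp u$ for $\sigma\le0$, the integral of $\tilde\rho$ over $I\in\supp\chi_1'$, $\sigma\le\sigma_1$ is $o(1/T)$.

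The function $\chi_1\tilde\rho$ solves Eq.~(\ref{eq:liouville}) with the source $\chi_1'\,(\partial_\sigma I)\,\tilde\rho$, whose total $L^1$ norm up to $\sigma_1$ is therefore $o(1/T)$. The true evolution preserves the $L^1$ norm, so $\rho_T-\chi_1\tilde\rho=o(1/T)$ in $L^1$ for $\sigma\le\sigma_1$. We may thus put $\tilde\rho$ for $\rho_T$ in Eq.~(\ref{eq:Gamma}). Equation (\ref{eq:response}) with $c=\chi\,\delta_j\partial_sR^j$ completes the proof of (A).

Next we ask whether $\gamma(S)$ is determined by the loop $\mathcal O$. Following Ref.~\cite{rb}, we use $I$ itself as a Hamiltonian and put $Lf=\{f,I\}$. This rescales time on each shell, and $L\xi_j^\pm=a_j$. Differentiating this relation gives
\[
L\,\partial_i\xi_j^-=\partial_i\partial_jI-\{\xi_j^-,a_i\}.
\]
The operator $L$ is antisymmetric and commutes with multiplication by $\rho'$. Terms symmetric in two indices drop out against $\epsilon^{ijl}$. Hence Eq.~(\ref{eq:Q}) gives
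\begin{align*}
2\,\nabla\cdot F&=-\epsilon^{ijl}\int d\mu\,\rho'\,(\partial_i\xi_j^-)\,L\xi_l^+\\
&=\epsilon^{ijl}\int d\mu\,\rho'\,\xi_l^+\,L\,\partial_i\xi_j^-\\
&=-\epsilon^{ijl}\int d\mu\,\rho'\,\xi_l^+\{\xi_j^-,a_i\}.
\end{align*}
Exchanging $i$ and $l$ proves (B). Every product of two distributions here pairs $\xi^+$ with $\xi^-$. This is essential, because Eq.~(\ref{eq:wf}) gives no meaning to a product of two like factors.

To prove (C), we first remove the derivatives transverse to the shell. Choose a vector field $Z$ with $ZI=1$, and write
\[
\{f,g\}=\{f,g\}_0+(Lf)(Zg)-(Zf)(Lg).
\]
The bracket $\{\,,\}_0$ vanishes when either argument is $I$, so it differentiates only along shells. So does $[L,Z]$. Insert this decomposition in $\T$, integrate $La_l$ by parts, and use $LZ\xi_j^-=Za_j+[L,Z]\xi_j^-$. The terms containing $a_ia_l$ and $a_jZa_l+a_lZa_j$ are symmetric and cancel. What remains is
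\begin{equation}\label{eq:tangent}
\T=\epsilon^{ijl}\big\langle\xi_i^+\big(\{\xi_j^-,a_l\}_0+a_l[L,Z]\xi_j^-\big)\big\rangle_I .
\end{equation}
At $\r=0$ this is a continuous trilinear form in the restrictions of $a_1,a_2,a_3$ to one shell. These are arbitrary smooth functions of zero average. We show that the form is not identically zero; complex arguments may be used for this purpose. For the rest of this proof, $\phi_t$ and $\xi^\pm[\,\cdot\,]$ refer to the flow of $L$.

Pick a nonperiodic point $z_0$ of the shell. Near it take canonical coordinates $(\theta,I,y)$ with $L=\partial_\theta$, and take $Z=\partial_I$. There $[L,Z]=0$, and $\{\,,\}_0$ is the bracket in $y$. The spaces $E_\pm^*(z_0)$ are proper subspaces of the $y$-covectors. We can therefore choose $y$-covectors $k_1,k_2,k_3$ outside both, with
\[
k_1+k_2+k_3=0,\qquad \Delta=\{k_2\cdot y,\,k_3\cdot y\}\ne0 .
\]
Let $a_j=\nu(\theta,y)\,e^{i\Lambda k_j\cdot y}$, where $\nu\ge0$ is a small bump at $z_0$ and $\Lambda\to\infty$. The averages that should be subtracted decay faster than any power of $\Lambda$, and by continuity they can be ignored. For a small fixed $\tau$, larger than the extent of the bump in $\theta$, split
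\begin{equation}\label{eq:split}
\xi^\pm[a]=\pm\int_0^\tau dt\,a\circ\phi_{\mp t}+\xi^\pm[a]\circ\phi_{\mp\tau}.
\end{equation}

The orbit of $z_0$ never returns to $z_0$. By (ii), the wave front relation of the last term over $(z_0,z_0)$ therefore lies in $E_\pm^*\times E_\mp^*$. The kernel of the trilinear form (\ref{eq:tangent}) is built from derivatives and products of one kernel of $\xi^+$ and one of $\xi^-$. These share their output variable and have separate input variables. The products are defined, because a covector with zero input has its output in $E_+^*$ for the first kernel and in $E_-^*$ for the second.

Suppose that either factor is the last term of Eq.~(\ref{eq:split}). By the product rule for wave front sets, every singular covector over $(z_0,z_0,z_0)$ then has the corresponding input component in $E_+^*\cup E_-^*$, zero included. So $\pm(k_1,k_2,k_3)$ is not singular. For a small enough bump, all such contributions decay faster than any power of $\Lambda$.

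Only the short-time integrals are left. Put $n=\int_{-\infty}^\theta\nu\,d\theta'$ and $\bar\nu=\int\nu\,d\theta$. On the bump these integrals equal $n\,e^{i\Lambda k_j\cdot y}$ and $-(\bar\nu-n)\,e^{i\Lambda k_j\cdot y}$. The six permutations in Eq.~(\ref{eq:tangent}) contribute equally at leading order, and $\int n(\bar\nu-n)\nu\,d\theta=\bar\nu^3/6$. Thus
\begin{equation}
\T=\Lambda^2\Delta\int dy\,\bar\nu^3+O(\Lambda),
\end{equation}
which is nonzero for large $\Lambda$. By trilinearity, $\T\ne0$ for some real triple.

By Eq.~(\ref{eq:tangent}), multiplying $f_1$ by a function of $I$ multiplies $\T$ by that function. If the shell $I_0$ has $\rho'(I_0)\ne0$, a narrow bump at $I_0$ makes $\int\rho'\T\,dI\ne0$. For any shell, the factor $I-I_0$ makes $\partial_I\T\ne0$ there. Both quantities are continuous trilinear forms in $(f_1,f_2,f_3)$. A nonzero form of this kind is nonzero on an open dense set, and (C) follows.

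It follows that the two halves of a small sphere in parameter space carry different phases, although they bound the same loop. The proofs of (B) and (C) use only the classical flow on $M$. They apply, for example, to geodesic flows on compact manifolds of negative curvature, which mix exponentially \cite{liverani}. The failure of closedness is thus not caused by slow decay of correlations.

We end with a model in which the monopole density can be calculated. Let $M$ have coordinates $x,y,p$ modulo $2\pi$ and $0\le\theta\le1$. The ends $\theta=1$ and $\theta=0$ are glued by the cat map $\mathcal C(x,y)=(2x+y,\,x+y)$. The symplectic form is $dx\wedge dy/2\pi+d\theta\wedge dp$. For $1\le p\le5$ take
\begin{gather}
h=p\,\big[1+\nu(\theta)\,R^je_j(x,y)\big],\label{eq:model}\\
e_1=\cos x,\quad e_2=\cos3y,\quad e_3=\cos(x+3y),\nonumber
\end{gather}
and extend $h$ smoothly to the other values of $p$. Now $\nu$ is a smooth pulse of unit integral supported in $0<\theta<1$. The shells are Anosov at $\r=0$, and hence also for small $\r$.

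This model is an instance of Eq.~(\ref{eq:nls}). The periods of its symplectic form are multiples of $2\pi$, the area of a projective line. By Tischler's theorem \cite{tischler}, any closed symplectic manifold with this property embeds symplectically in the projective Hilbert space for some $N$. Extend $h$ from $M$ so that its differential vanishes on the symplectic complement of $TM$. Then $M$ is invariant and carries the flow of Eq.~(\ref{eq:model}).

At $\r=0$ we have $I=2\pi p$ and $a_j=2\pi p\,\nu e_j$. With $n=\int_0^\theta\nu\,d\theta'$,
\begin{align*}
\xi_j^+&=p\Big[n\,e_j+\sum_{m\ge1}e_j\circ\mathcal C^{-m}\Big],\\
\xi_j^-&=-p\Big[(1-n)\,e_j+\sum_{m\ge1}e_j\circ\mathcal C^{m}\Big].
\end{align*}
Use Eq.~(\ref{eq:tangent}) with $Z=\partial_p/2\pi$. A term survives the average only if its three wave vectors, with suitable signs, add to zero. After applying a power of $\mathcal C$, this requires $u+v=(1,3)$, where $\pm u$ is an iterate of $(1,0)$ and $\pm v$ is an iterate of $(0,3)$.

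The map preserves $P(u)=u_1^2-u_1u_2-u_2^2$, so $P(u)=1$ and $P(v)=-9$. These equations give $u_1=1-7u_2$ and $u_2(11u_2-3)=0$. The only integer solution is $u=(1,0)$, $v=(0,3)$. Thus only the terms without $\mathcal C$ contribute. The torus average of $e_1\{e_2,e_3\}$ is $-3\pi/2$ and is antisymmetric in the three functions. Also $\int n(1-n)\nu\,d\theta=1/6$. We find
\begin{equation}
\T=3\pi^2p^3,\qquad \nabla\cdot F\big|_{\r=0}=-\frac{9\pi}{4}\int d\mu\,\rho\,p^2 .
\end{equation}
The divergence is nonzero for every ensemble supported in $1<p<5$.

To summarize, a single definition gives the adiabatic geometric phase for integrable and for uniformly hyperbolic motion. In the hyperbolic case the phase is the flux of the Robbins-Berry form, and that form is generically not closed. Our results concern ensembles that are smooth in $I$. They do not cover mixed regular and chaotic motion, such as that of condensates in a few coupled wells, and the nonlinearity of our model was designed for exact solution. Whether the limit (\ref{eq:gamma}) exists in a mixed phase space remains open.

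\end{document}
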